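# The $\lambda_g$-pairing in codimension two

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the $\lambda_g$-pairing between tautological classes of codimensions $2$ and $2g-5+n$ on the moduli space of $n$-pointed genus $g$ curves of compact type is perfect for all $g$ and $n$. This is the first open case of a conjecture of Canning, Larson and Schmitt. The main step is to show that, for $g\ge2$ and with finitely many exceptions, compatible classes of codimension two on the boundary divisors come from a unique tautological class on the whole space.

## 1. Introduction

A stable curve is of compact type if its dual graph is a tree. Such curves form an open substack $M^c_{g,n}$ of $\overline M_{g,n}$ containing the moduli space $M_{g,n}$ of smooth curves. The tautological ring $R^*(M^c_{g,n})$ is the subring of the Chow ring spanned by pushforwards of monomials in $\kappa$- and $\psi$-classes along gluing maps. We work over $\mathbb C$ and use rational coefficients.

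Put $s=2g-3+n$. The tautological ring vanishes above degree $s$ and has dimension one in degree $s$ (see [FP2, GV]). The $\lambda_g$-pairing is

$$
R^i(M^c_{g,n})\times R^{s-i}(M^c_{g,n})\to\mathbb Q,\qquad \langle a,\gamma\rangle=\int_{\overline M_{g,n}}\bar a\,\bar\gamma\,\lambda_g , \tag{1}
$$

where the bars denote arbitrary extensions to $\overline M_{g,n}$.

Faber and Pandharipande [FP1] speculated that (1) is always perfect. This holds in genus $0$ by Keel [Ke] and in genus $1$ by Tavakol [Ta]. Petersen [Pe] showed that it fails for $g=2$ and $n\ge8$. Canning, Larson and Schmitt [CLS] showed that it fails whenever $g\ge2$ and $2g+n\ge12$.

The known failures occur away from the two ends of the ring. Conjecture 3 of [CLS] predicts that (1) is perfect for $i\le3$, and that it has rank $\dim R^4(M^c_{g,n})$ for $i=4$. The case $i=0$ is the description of the socle, and the case $i=1$ is proved in [CLS]. We prove the case $i=2$.

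**Duality Theorem.** *For all $g$ and $n$ with $2g-2+n>0$, the pairing*
$$R^2(M^c_{g,n})\times R^{2g-5+n}(M^c_{g,n})\to\mathbb Q$$
*is perfect.*

The proof does not list the relations in degree $2g-5+n$. Instead, we restrict a linear form on this group to the boundary, where it is represented by tautological classes by induction, and then glue these classes.

For a stable tree $T$, let $R^*(T)$ be the tensor product of the rings $R^*(M^c_{g(v),n(v)})$ over its vertices. A *compatible family* consists of an $\operatorname{Aut}(T)$-invariant class $a_T\in R^2(T)$ for each tree $T$ with one edge, subject to the following condition. For each tree $T'$ with two edges, the classes belonging to its two one-edge contractions have the same pullback to $R^2(T')$.

**Gluing Theorem.** *Let $g\ge2$ and $g+\max(n,1)\ge8$. Then restriction to the boundary is an isomorphism from $R^2(M^c_{g,n})$ to the space of compatible families.*

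The topological input is Looijenga's theorem [Lo2] on the connectivity of the complex of separating curves. It takes the place of Harer's vanishing theorem in the inductive method of Arbarello and Cornalba [AC]. The computer calculations of [CLS] supply the base cases, except for $(g,n)=(6,1)$, which needs a separate argument.

For $\overline M_{g,n}$, tautological classes of codimension two were studied by Polito [Po] and those of dimension two by Al-Aidroos [Al]. The classes of codimension $2g-5+n$ considered here have dimension $g+2$.

### 1.1. Consequences

The Duality Theorem shows that every relation in degrees $2$ and $2g-5+n$ can be tested by $\lambda_g$-integrals. It also determines a new Betti number.

**Theorem 1.** *The groups $R^2(M^c_{g,n})$ and $R^{2g-5+n}(M^c_{g,n})$ inject into cohomology. For $g\ge6$,*
$$\dim R^{2g-5}(M_g^c)=\left\lfloor\frac{(g+3)^2}{4}\right\rfloor-5 .$$

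*Proof.* The pairing depends only on cohomology classes (see Section 2.1). This gives the first statement and reduces the second to computing $\dim R^2(M^c_g)$.

By Proposition 2 and the sequence (3) below, this dimension is the sum of three terms.

- The interior contributes $\dim R^2(M_g)=2$.
- The open boundary divisors contribute their second cohomology. Since $\dim H^2(M_{h,1})$ is $0$, $1$, $2$ for $h=1$, $h=2$, $h\ge3$ respectively, the total is $\sum_{h=1}^{g-1}\dim H^2(M_{h,1})=2g-5$.
- Each stratum of codimension two contributes one class. These strata are chains of three curves of positive genus, and there are $\lfloor(g-1)^2/4\rfloor$ of them.

Adding the three terms gives the formula. $\square$

For $g=6$ and $g=7$ we recover the values $15$ and $20$ computed in [CLS].

**Remark.** We do not prove the cases $i=3$ and $i=4$ of the conjecture. Our argument uses that weight $4$ does not occur below degree $4$ in the cohomology of $M^c_{g,n}$. The corresponding statement for weight $6$ already fails in genus one.

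### 1.2. Plan of the paper

Section 2 fixes notation and states the results that we quote. Section 3 describes the cohomology of $M^c_{g,n}$ in low degree. The Gluing Theorem is proved in Section 4 and the Duality Theorem in Section 5.

## 2. The tautological ring

### 2.1. Strata and pairings

We write $X=M^c_{g,n}$ and $\partial X=X\setminus M_{g,n}$. A stable tree $T$ gives a gluing map
$$\xi_T\colon X_T=\prod_v M^c_{g(v),n(v)}\to X .$$
The ring $R^*(T)$ has top degree $s-|E(T)|$. Let $R_2(T)$ be its part of degree $s-|E(T)|-2$, and put $R_2(X)=R^{s-2}(X)$. Gluing maps preserve the groups $R_2$.

The product of the pairings at the vertices is a pairing
$$\langle\ ,\ \rangle_T\colon R^2(T)\times R_2(T)\to\mathbb Q .$$
It is perfect provided that (1) is perfect at every vertex for $i=0,1,2$. Since $\xi_T^*\lambda_g=\prod_v\lambda_{g(v)}$, we have
$$\langle \xi_T^*a,\gamma\rangle_T=\langle a,\xi_{T*}\gamma\rangle. \tag{2}$$
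The same formula holds for the gluing maps $X_{T'}\to X_T$.

We write $W$ for the weight filtration and $\operatorname{Gr}_k$ for its graded pieces. By Deligne [De], the image of $H^k(\overline M_{g,n})$ in $H^k(X)$ is $W_kH^k(X)$. The kernel consists of pushforwards from $\overline M_{g-1,n+2}$, where $\lambda_g$ vanishes. Hence (1) depends only on the cohomology classes of its arguments.

### 2.2. Results on tautological classes

We use the following statements.

**(A)** If $d\ge g\ge1$, then $R^d(X)$ is spanned by pushforwards of tautological classes from boundary divisors. This follows from Theorem $\star$ of [GV].

**(B)** The pairing (1) is perfect for $i\le1$. It is perfect for all $i$ if $g\le1$, or if $2g+n\le11$ and $(g,n)\ne(2,7)$. For $(g,n)=(5,2)$ and $(6,0)$, where $s=9$, its kernel lies in degree $5$. See [CLS, Theorems 2, 4 and 7].

**(C)** The groups $H^2(\overline M_{g,n})$ and $H^4(\overline M_{g,n})$ are spanned by tautological classes for all $g$ and $n$ [AC, CLP].

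**(D)** The cycle class map $A^*(\overline M_{g,n})\to H^*(\overline M_{g,n})$ is an isomorphism for $g=2$ and $n\le9$, and for $3\le g\le7$ and $2g+n\le14$ [CL].

### 2.3. Results on mapping class groups

Let $\mathbb V$ be the local system given by the first cohomology of the universal curve.

**(E)** For $g\ge1$, we have $H^1(M_{g,n})=0$ (see [AC]).

**(F)** For $g\ge2$, the group $H^2(M_{g,1})$ is spanned by $\kappa_1$ and $\psi_1$, and $H^3(M_{g,1})=0$.

In genus $2$ this holds because $M_2$ is rationally acyclic and the hyperelliptic involution kills $H^*(M_2,\mathbb V)$. For genus $3$ see [GL]. For $g\ge4$ the first statement is in [Har, KS]. The third rational homology of the mapping class group with one boundary component vanishes for $g\ge4$ by [GKRW, Theorem B and §6]. The second statement then follows from (E) and the Gysin sequence.

**(G)** For $g\ge2$, we have $H^1(M_g,\mathbb V^{\otimes2})=0$.

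For $g\ge3$ this is a consequence of Johnson's work (see [Hai]). For $g=2$, the trivial summand is covered by (E). For the other two summands, apply the Gysin sequence to $M_2\subset M_2^c\cong A_2$. They have no $H^1$ on $A_2$ by [Ra], and no invariant sections over the locus of products of elliptic curves.

**(H)** For $g\ge6$, we have $H^3(M_{g,n})=0$, and the monomials of degree two in the $\kappa$- and $\psi$-classes are linearly independent in $H^4(M_{g,n})$. This is the stable cohomology [Lo1, MW] in the range proved in [Bo].

**(I)** The complex of separating curves on a closed surface of genus $g\ge2$ is $(g-3)$-connected [Lo2].

## 3. Cohomology in low degree

The aim of this section is the following result.

**Proposition 2.** *For every $X=M^c_{g,n}$:*

1. *$H^1(X)=0$, and $R^1(X)\to H^2(X)$ is an isomorphism.*
2. *$H^3(X)$ is pure of weight $6$ if $g=1$, and is zero otherwise.*
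3. *$R^2(X)\to W_4H^4(X)$ is an isomorphism.*

By the Künneth formula, it follows that for every stable tree $T$,
$$R^2(T)\cong W_4H^4(X_T),\qquad \operatorname{Gr}_4H^q(X_T)=0\quad\text{for }q\ne4. \tag{$*$}$$
For $q>4$, the vanishing holds because $X_T$ is smooth.

### 3.1. Removing a divisor

We will use that $H^1$ of a smooth stack injects into $H^1$ of any dense open substack. If it vanishes, then $A^1$ injects into $H^2$, as one sees on a smooth compactification.

**Lemma 3.** *Let $N$ be a smooth Deligne–Mumford stack with quasi-projective coarse space. Let $Z\subset N$ be a divisor whose smooth locus $Z^\circ$ satisfies $H^1(Z^\circ)=0$, and put $U=N\setminus Z$.*

1. *The map $H^3(N)\to H^3(U)$ is injective.*
2. *If $H^3(U)=0$, then a homologically trivial class in $A^2(N)$ that vanishes in $A^2(U)$ is zero.*

*Proof.* Let $S=Z\setminus Z^\circ$. Then $H^k_S(N)=0$ for $k<4$, and $H^4_S(N)$ has as a basis the components of $S$ of codimension two in $N$. The long exact sequence
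$$H^k_S(N)\to H^k_Z(N)\to H^{k-2}(Z^\circ)\to H^{k+1}_S(N)$$
gives $H^3_Z(N)=0$, which proves the first statement. It also gives an exact sequence
$$0\to H^4_S(N)\to H^4_Z(N)\to H^2(Z^\circ). \tag{3}$$

A class as in the second statement is the pushforward of a cycle $\beta$ on $Z$. Since $H^3(U)=0$, the map $H^4_Z(N)\to H^4(N)$ is injective. So $\beta$ has class zero in $H^4_Z(N)$.

Its restriction to $Z^\circ$ is therefore a homologically trivial divisor class, and so vanishes in $A^1(Z^\circ)$. We may thus assume that $\beta$ is supported on $S$. It is then zero by (3). $\square$

### 3.2. Powers of the universal curve

Let $g\ge1$. Let $Y=Y_{g,n}$ be the stack of smooth genus $g$ curves with $n$ ordered points that are allowed to coincide. It is the $n$th fibre power of the universal curve if $g\ge2$, and the $(n-1)$st power of the universal elliptic curve if $g=1$.

**Lemma 4.** *The group $H^2(Y)$ is pure of weight $2$. The group $H^3(Y)$ vanishes for $g\ge2$ and is pure of weight $6$ for $g=1$.*

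*Proof.* Use the Leray spectral sequence over $M_g$, or over $M_{1,1}$ if $g=1$. The $q$th direct image is a sum of local systems $\mathbb V^{\otimes a}(-b)$ with $a+2b=q$.

Let $g\ge2$. The groups $H^2(M_g)$ and $H^1(M_g,\mathbb V)$ are summands of $H^2(M_{g,1})$, which is pure by (F). The invariants of the second direct image are also pure of weight $2$. This proves the statement about $H^2(Y)$.

The groups contributing to $H^3(Y)$ are, up to Tate twists,
$$H^3(M_g),\quad H^2(M_g,\mathbb V),\quad H^1(M_g,\mathbb V^{\otimes2}),\quad H^1(M_g),$$
and the invariants of odd tensor powers of $\mathbb V$. The first two are summands of $H^3(M_{g,1})=0$. The next two vanish by (G) and (E). Odd tensor powers have no invariants.

For $g=1$, the base has no cohomology above degree one, and odd tensor powers of $\mathbb V$ have no cohomology. The claims follow from $H^1(M_{1,1})=0$ and the Eichler–Shimura isomorphism $H^1(M_{1,1},\operatorname{Sym}^2\mathbb V)\cong\mathbb Q(-3)$. $\square$

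For $g\ge2$, let $R^*(Y)\subseteq A^*(Y)$ be generated by the $\kappa$-classes, the relative canonical classes $K_j$ and the diagonals $\Delta_{jk}$.

**Lemma 5.** *For $g\ge2$, the map $R^2(Y)\to H^4(Y)$ is injective.*

*Proof.* Let $\beta\in R^2(Y)$ be homologically trivial.

Suppose first that $g\ge6$. By (H), the restriction of $\beta$ to $M_{g,n}$ vanishes in Chow. The smooth locus of the union of the diagonals is a disjoint union of copies of $M_{g,n-1}$, so its first cohomology vanishes. Since $H^3(M_{g,n})=0$, Lemma 3 gives $\beta=0$.

Now let $2\le g\le5$. If $p_j$ forgets the $j$th point, the standard operators
$$P_j(\alpha)=\frac1{2g-2}\,p_j^*p_{j*}(K_j\alpha)$$
are commuting projectors on both Chow groups and cohomology. The image of $P_j$ consists of the pullbacks along $p_j$. For $I\subseteq\{1,\dots,n\}$, put
$$Q_I=\prod_{j\in I}(1-P_j)\prod_{j\notin I}P_j .$$

A monomial of degree two involves at most four points, so it is killed by $Q_I$ when $|I|>4$. Hence $\beta=\sum_{|I|\le4}Q_I\beta$. Each summand is homologically trivial and is pulled back from $Y_{g,|I|}$. This pullback is injective in cohomology. It therefore suffices to show that $A^2(Y_{g,m})$ injects into cohomology for $m\le4$.

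The space $M^{rt}_{g,m}$ of curves with rational tails is proper and birational over $Y_{g,m}$. So it is enough to treat a homologically trivial class in $A^2(M^{rt}_{g,m})$. Extend it to $\overline M_{g,m}$.

By [De], the cohomology class of the extension is a sum of pushforwards of degree two cohomology classes from the normalized divisors in the complement of $M^{rt}_{g,m}$. These classes are algebraic by (C) and the vanishing of $H^1(\overline M_{h,k})$. After subtracting them, the extension is homologically trivial. It then vanishes by (D), since $2g+m\le14$. $\square$

### 3.3. Proof of Proposition 2

Genus $0$ is covered by [Ke], so assume $g\ge1$. By (E), we have $H^1(X)=0$.

Let $V\subset X$ be the open substack of curves in which every node cuts off a rational component with exactly two markings. Contracting these components identifies $V$ with the complement of the triple diagonals $\Delta_{jkl}$ in $Y$. These have codimension two. Hence $H^2(V)=H^2(Y)$, and there is an exact sequence
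$$0\to H^3(Y)\to H^3(V)\to\bigoplus_{j<k<l}\mathbb Q\,[\Delta_{jkl}]\to H^4(Y)\to H^4(V). \tag{4}$$

The triple diagonals are linearly independent in $H^4(Y)$. To see this, pull them back to $C^n$ for a fixed curve $C$. The class of $\Delta_{jkl}$ has a nonzero Künneth component in $H^1\otimes H^1\otimes H^2$ in the factors $j,k,l$, and no other triple diagonal has such a component. Therefore $H^3(V)=H^3(Y)$.

We next check that Lemma 3 applies to the divisor $Z=X\setminus V$. Its smooth locus parametrizes curves with exactly one node that is not of the type allowed in $V$. Each component is a finite quotient of a product of two factors, one for each side of this node.

- A factor of genus $h\ge1$ contains some $M_{h,m}$ as a dense open substack. It has no $H^1$ by (E).
- A factor of genus $0$ carries $m\ge3$ of the original markings. It parametrizes $m$ points on the affine line, no three equal, up to affine transformations. This is the complement in $\mathbb P^{m-2}$ of a closed subset of codimension at least two, so it has no $H^1$.

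Thus $H^3(X)$ injects into $H^3(V)=H^3(Y)$, and the second statement follows from Lemma 4.

The kernel of $H^2(X)\to H^2(V)=H^2(Y)$ is spanned by divisor classes. So $H^2(X)$ is pure, and it is tautological by (C). The map $R^1(X)\to H^2(X)$ is injective because $H^1(X)=0$. This proves the first statement.

Surjectivity in the third statement follows from (C). For $g=1$, injectivity follows from the perfectness in (B). Let $g\ge2$, and let $\alpha\in R^2(X)$ be homologically trivial.

The restriction $\alpha|_V$ is the restriction of some $\beta\in R^2(Y)$. By (4), the cohomology class of $\beta$ is a linear combination of triple diagonals. By Lemma 5, the same equality holds in Chow. Hence $\alpha|_V=0$. Since $H^3(V)=0$, Lemma 3 gives $\alpha=0$. $\square$

## 4. The Gluing Theorem

### 4.1. Compatible families

We first interpret compatible families as cohomology classes on the boundary.

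**Lemma 6.** *Restriction to the boundary divisors identifies $\operatorname{Gr}_4H^4(\partial X)$ with the space of compatible families.*

*Proof.* The boundary is a normal crossings divisor. Its Mayer–Vietoris spectral sequence
$$E_1^{p,q}=\bigoplus_{|E(T)|=p+1}\big(H^q(X_T)\otimes\det E(T)\big)^{\operatorname{Aut}(T)}\ \Longrightarrow\ H^{p+q}(\partial X)$$
is a spectral sequence of mixed Hodge structures [De].

Apply the exact functor $\operatorname{Gr}_4$. By $(*)$, only the row $q=4$ remains, and its terms are the groups $R^2(T)$, twisted by $\det E(T)$ and with invariants taken. Hence $\operatorname{Gr}_4H^4(\partial X)$ is the kernel of the first differential in this row. That differential takes the difference of the two pullbacks to each tree with two edges. $\square$

Since $X$ is smooth, $\operatorname{Gr}_4H^5(X)=0$. The sequence of the pair $(X,\partial X)$ therefore gives an exact sequence
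$$\operatorname{Gr}_4H^4(X,\partial X)\to R^2(X)\to\operatorname{Gr}_4H^4(\partial X)\to\operatorname{Gr}_4H^5(X,\partial X)\to0. \tag{5}$$

### 4.2. Vanishing of relative cohomology

Put $B=M_g^c$, and let $j\colon M_g\to B$ be the inclusion. The next lemma is the version with coefficients of a consequence of (I) drawn in [Lo2].

**Lemma 7.** *Let $g\ge2$. For every local system $\mathbb W$ of rational vector spaces on $M_g$, we have $H^k(B,j_!\mathbb W)=0$ for $k\le g-2$.*

*Proof.* The real oriented blow-up of $B$ along its boundary is proper over $B$. It is the quotient by the mapping class group $\Gamma_g$ of a manifold with corners $\widehat{\mathcal T}$. This is the part of Harvey's bordification of Teichmüller space [Hv] in which only separating curves are pinched. Thus
$$H^k(B,j_!\mathbb W)=H^k_{\Gamma_g}(\widehat{\mathcal T},\partial\widehat{\mathcal T};\mathbb W).$$

The space $\widehat{\mathcal T}$ and all its closed faces are contractible. The nerve of the covering of $\partial\widehat{\mathcal T}$ by its closed faces of codimension one is the complex of separating curves. By (I), the pair $(\widehat{\mathcal T},\partial\widehat{\mathcal T})$ has no cohomology in degrees at most $g-2$. The spectral sequence for the action of $\Gamma_g$ gives the claim. $\square$

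**Lemma 8.** *Let $g\ge2$. Then $H^k(X,\partial X)=0$ for $k\le g-3+\max(n,1)$. If $n=1$, the pullback*
$$H^k(B,\partial B)\to H^k(X,\partial X)$$
*along the forgetful map is an isomorphism for $k\le g-1$.*

*Proof.* For $n=0$ this is Lemma 7. For $n\ge1$, the forgetful map $\pi\colon X\to B$ is proper and maps $M_{g,n}$ to $M_g$. We obtain a spectral sequence
$$E_2^{p,q}=H^p(B,j_!\mathbb W^q)\ \Longrightarrow\ H^{p+q}(X,\partial X).$$
Here $\mathbb W^q$ is the local system whose fibre at $C$ is the compactly supported cohomology $H^q_c(\operatorname{Conf}_nC)$ of the space of $n$ distinct ordered points.

This configuration space fibres over $C$ with affine fibres of dimension $n-1$. It therefore has no homology above degree $n+1$. By Poincaré duality, $\mathbb W^q=0$ for $q<n-1$.

Together with Lemma 7, this shows that $E_2^{p,q}=0$ unless $p\ge g-1$ and $q\ge n-1$. The first statement follows. For $n=1$ we have $\mathbb W^0=\mathbb Q$, and the rows $q\ge1$ begin in total degree $g$. This gives the second statement. $\square$

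### 4.3. Proof of the Gluing Theorem

If $g+\max(n,1)\ge8$, then $H^4(X,\partial X)$ and $H^5(X,\partial X)$ vanish by Lemma 8. The theorem follows from (5) and Lemma 6. $\square$

## 5. The Duality Theorem

### 5.1. Reduction to the boundary

We argue by induction on $2g+n$. The cases $g\le1$ are covered by (B).

Suppose that $g\ge2$ and $g+\max(n,1)\le7$. Then either $(g,n)$ is one of $(5,2)$, $(6,0)$, $(6,1)$, or else $2g+n\le11$ and $(g,n)\ne(2,7)$. All these cases except $(6,1)$ are covered by (B). We may therefore assume that the Gluing Theorem applies or that $(g,n)=(6,1)$.

Every vertex of a tree $T$ with at least one edge satisfies $2g(v)+n(v)<2g+n$. By induction and (B), the pairing $\langle\ ,\ \rangle_T$ is perfect for all such trees. We must show that
$$R^2(X)\to R_2(X)^*,\qquad a\mapsto\langle a,\cdot\rangle \tag{6}$$
is bijective.

Let $a$ lie in the kernel. By (2), the class $\xi_T^*a$ pairs to zero with $R_2(T)$ for every tree $T$ with one edge, so it vanishes. In all cases under consideration, including $(6,1)$, Lemma 8 gives $H^4(X,\partial X)=0$. Hence $a=0$ by (5) and Lemma 6.

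Now let $\varphi\in R_2(X)^*$. For each tree $T$ with at least one edge, there is a unique $a_T\in R^2(T)$ such that
$$\langle a_T,\gamma\rangle_T=\varphi(\xi_{T*}\gamma)\qquad\text{for all }\gamma\in R_2(T).$$

By uniqueness, $a_T$ is invariant under $\operatorname{Aut}(T)$. If $T$ is a contraction of $T'$, then (2) shows that the pullback of $a_T$ satisfies the equation defining $a_{T'}$. So the classes $a_T$ for trees with one edge form a compatible family $c(\varphi)$.

**Claim.** *The family $c(\varphi)$ is the restriction of a class $a\in R^2(X)$.*

The Claim implies that $\varphi-\langle a,\cdot\rangle$ vanishes on all pushforwards from the boundary. In our range $g+n\ge5$, so $s-2\ge g$, and these pushforwards span $R_2(X)$ by (A). Thus $\varphi=\langle a,\cdot\rangle$, and (6) is surjective.

For $(g,n)\ne(6,1)$, the Claim follows from the Gluing Theorem.

### 5.2. Genus six with one marking

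It remains to prove the Claim for $X=M^c_{6,1}$. Let $\pi\colon X\to B=M^c_6$ be the forgetful map. Then $\partial X=\pi^{-1}(\partial B)$, so $\pi^*$ maps the sequence (5) for $B$ to the sequence (5) for $X$. By Lemma 8, it is an isomorphism on the last terms. We can therefore write
$$c(\varphi)=a|_{\partial X}+\pi^*c',$$
with $a\in R^2(X)$ and $c'=(c'_T)$ a compatible family for $B$. Replacing $\varphi$ by $\varphi-\langle a,\cdot\rangle$, we may assume that $c(\varphi)=\pi^*c'$.

Define a linear form on $R_2(B)=R^7(B)$ by
$$\varphi'(\gamma)=\tfrac1{10}\,\varphi(\psi_1\cdot\pi^*\gamma).$$

Let $T$ be a tree with one edge for $B$. For each of its two vertices $v$, let $T_v$ be obtained by placing the marking at $v$, and let $\pi_v\colon X_{T_v}\to X_T$ forget it. For $\gamma\in R_2(T)$ we have
$$\psi_1\cdot\pi^*\xi_{T*}\gamma=\sum_v\xi_{T_v*}(\psi_1\cdot\pi_v^*\gamma).$$
The class of $c(\varphi)$ on $T_v$ is $\pi_v^*c'_T$, and $\pi_{v*}\psi_1=2g(v)-1$. Hence
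$$\varphi'(\xi_{T*}\gamma)=\frac1{10}\sum_v\langle\pi_v^*c'_T,\ \psi_1\cdot\pi_v^*\gamma\rangle_{T_v}=\frac1{10}\sum_v\big(2g(v)-1\big)\,\langle c'_T,\gamma\rangle_T=\langle c'_T,\gamma\rangle_T .$$

The theorem holds for $(6,0)$ by (B), so $\varphi'=\langle b,\cdot\rangle$ for some $b\in R^2(B)$. Since $\langle\ ,\ \rangle_T$ is perfect, (2) gives $\xi_T^*b=c'_T$ for every $T$. Therefore $c(\varphi)=\pi^*c'$ is the restriction of $\pi^*b$. This proves the Claim and the Duality Theorem. $\square$
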